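\documentclass{article}
\usepackage{times}
\usepackage{fullpage,amsfonts,amssymb,amsmath,amsthm}

\newcommand{\Ex}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\Large Cup Games: Optimal Backlog for the Unending Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a randomized emptier for the $p$-processor cup game on $n$ cups whose backlog against an oblivious filler is $O(\log p+\log\log n)$ with high probability at any given step, no matter how long the game has lasted. No resource augmentation is used. Kuszmaul obtained this bound for games of quasi-polynomial length, and later showed that no monotone stateless algorithm can sustain it forever. We also show that in unending games the bound is optimal whenever $n\ge 2p$. The proof adapts the window argument that Talwar and Wieder introduced for heavily loaded balanced allocations. The price is an emptier that keeps some memory, and large constants.
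\end{abstract}

\section{Some History}

The $p$-processor cup game is played on $n$ initially empty cups. In each step a \emph{filler} pours at most $p$ units of water, with at most one unit going to any cup. An \emph{emptier} then picks at most $p$ cups and removes up to one unit from each. One may think of the cups as tasks and of the water as pending work. The emptier wants to minimize the \emph{backlog} $G^t$, the amount of water in the fullest cup after step $t$. For deterministic emptiers the answer is known. When $p=1$, picking the fullest cup gives backlog $O(\log n)$, and this is optimal \cite{Liu69,ABF03}. Kuszmaul \cite{Kus20} proved that picking the $p$ fullest cups gives $O(\log n)$ for every $p$, which is optimal for $n\ge2p$.

Randomization helps exponentially if the filler is \emph{oblivious}, that is, if it fixes its moves in advance. Dietz and Raman \cite{DR91} showed this for a variant in which cups are emptied completely. For the game itself, Bender, Farach-Colton and Kuszmaul \cite{BFK19} introduced the smoothed greedy algorithm, which adds a random offset to each cup. For $p=1$ it has backlog $O(\log\log n)$ with high probability at every step, provided the emptier is faster than the filler by a factor $1+1/\mathrm{polylog}\,n$. Kuszmaul \cite{Kus20} removed this resource augmentation and proved a bound of $O(\log p+\log\log n)$, but only for the first $2^{\mathrm{polylog}\,n}$ steps. He then studied \emph{unending} guarantees, which hold with high probability at each step of an arbitrarily long game \cite{Kus21}. He showed that a $1/\mathrm{poly}(n)$ augmentation suffices for them, and that without augmentation they are impossible for monotone stateless emptiers, a class that contains smoothed greedy. This left open whether any emptier has an unending guarantee in the unaugmented game. To our knowledge no bound of $o(\log n)$ was known, even for $p=1$.

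The length of the game matters for a simple reason. If the filler pours $p$ units in every step, the total amount of water never decreases, so each idle processor is a permanent loss. An oblivious filler that keeps trying will eventually guess the emptier's coins and cause such losses. Rare events can therefore accumulate.

In this paper we settle the question. We construct an emptier such that for every oblivious filler and every $t$,
\[
\Pr\bigl[G^t> C(\log p+\log\log n)\bigr]\le n^{-\log n},
\]
where $C$ is an absolute constant, while $G^t=O(\log n)$ holds with certainty (Corollary~\ref{cor:main}). We also show that for $n\ge 2p$ both terms are necessary, even if a failure probability as large as $1/(2n)$ is allowed (Theorem~\ref{thm:lower}).

The method comes from balanced allocations, where there was a similar divide between short and long runs. The argument of Azar et al.\ \cite{ABKU99} gives a doubly logarithmic gap, but only for $O(n)$ balls. The potential function of Peres, Talwar and Wieder \cite{PTW10} works at all times, but gives a logarithmic gap. Talwar and Wieder \cite{TW13} combined the two. They invoke the crude bound shortly before the time of interest and color the balls present at that moment black. They then wait just long enough for the black balls to become irrelevant, and analyze only the new, white balls. We use this step in Lemmas~\ref{lem:window} and~\ref{lem:tickets}. Our crude bound needs a different proof, and since the filler may neglect a cup for arbitrarily long, our windows are measured on $O(\log\log n)$ different clocks. The random offsets are taken from \cite{BFK19}, and the clocks resemble the phases used in the analysis of paging \cite{ST85}.

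\section{The Proof}

Logarithms are natural, $n\ge16$, $p\le n$, and $c_0$ is a sufficiently large absolute constant. The filler's moves are fixed, so all probabilities refer to the coins of the emptier. Apart from Hoeffding's inequality, we need one external result. The \emph{greedy} emptier picks the $p$ fullest cups and removes from each one unit, or all of its water if it holds less.

\begin{theorem}[Kuszmaul \cite{Kus20}]\label{thm:greedy}
There is a constant $\gamma\ge1$ such that for all $m>p\ge1$ and every filler, in the $p$-processor game on $m$ initially empty cups, the greedy emptier keeps every cup at or below $\gamma\log m$ at all times.
\end{theorem}

Most of the work concerns a one-processor version of the game in which time is measured by the amount of water poured. A \emph{stream} is a family of continuous nondecreasing functions $W_1,\dots,W_n$, defined on an initial segment of $[0,\infty)$, with $W_i(0)=0$ and $\sum_iW_i(u)=u$. Any sequence of pours defines a stream by carrying them out one after another. At each integer time $u\ge1$ a \emph{server}, knowing the stream up to time $u$, names either a cup or a blank. Let $S_i(u)$ be the number of times cup $i$ has been named by time $u$. We require that the \emph{fill} $x_i(u)=W_i(u)-S_i(u)$ never be negative.

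A stream is \emph{$(k,B)$-spread} if no cup receives more than $B$ units in any interval of length at most $k$. We will use the following observation twice. If a stream is a concatenation of blocks, each complete block has length at least $k$, and each block gives at most $B/2$ to every cup, then the stream is $(k,B)$-spread. Indeed, an interval of length at most $k$ overlaps at most two blocks.

The plan is as follows. At a cost of $O(B)$ in the fill, we reduce a $(k,B)$-spread stream to a $(k^{3/2},4)$-spread one. After $O(\log\log n)$ such reductions nothing is left to serve. Finally we use Theorem~\ref{thm:greedy} to reduce an arbitrary filler to a spread stream.

\subsection{A Single Phase}\label{sec:phase}

Fix an integer $k\ge c_0\log^4n$ and a $(k,B)$-spread stream, and let $k'=\lceil k^{3/2}\rceil$. We cut the stream into \emph{phases}, which begin and end at integer times. In this subsection $u$ is an integer, measured from the start of the current phase, and $w_i(u)$ is the water that cup $i$ has received since then. The first three units in each cup are set aside as a \emph{deposit}. Put
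\[
f(u)=\sum_i\min(w_i(u),3),\qquad v_i(u)=\max(w_i(u)-3,0),\qquad V(u)=\sum_iv_i(u)=u-f(u).
\]
The phase ends at the first $u$ with $f(u)\ge3k'$, if there is one. Hence $f<3k'+1$ throughout, and at most $k'$ cups ever have $v_i>0$. A phase may be arbitrarily long, but its endpoints depend only on the stream.

At the start of the phase we draw independent offsets $r_i$, uniform in $[0,1)$. We say that by time $u$ cup $i$ has made
\[
R_i(u)=\lfloor v_i(u)+r_i\rfloor
\]
\emph{requests}, and we write $R=\sum_iR_i$. Note that $\Ex[R_i(u)]=v_i(u)$.

At each time $u\ge1$ the phase either serves one cup or \emph{passes}. Let $s_i(u)$ be the number of times it has served cup $i$, and let $b(u)=u-\sum_is_i(u)$ be the number of passes. The requests of cup $i$ beyond the first $s_i$ are \emph{open}. The action at time $u$ is given by the first applicable rule below, with ties broken in a fixed way.
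\begin{enumerate}
\item If there is an open request, serve the cup with the oldest one.
\item If $b(u-1)+1\le f(u)+k/2$, pass.
\item Among the cups with $v_i(u)>0$ and $s_i(u-1)=R_i(u)$, serve the one whose latest request is most recent. A cup with no request is treated as if its latest request was at time $0$.
\end{enumerate}

When Rule 3 is reached, we have $s_i(u-1)\ge R_i(u)$ for all $i$, and the failure of Rule 2 means that
\begin{equation}\label{eq:rule3}
\sum_is_i(u-1)<V(u)-k/2 .
\end{equation}
Since $R_i+1>v_i$, it follows that some cup is eligible. The rules maintain $s_i\le R_i+1$, and $s_i=0$ while $v_i=0$. As $R_i\le\lfloor v_i\rfloor+1$, we always have
\begin{equation}\label{eq:invariants}
s_i(u)\le\max(\lfloor w_i(u)\rfloor-1,0)\qquad\text{and}\qquad b(u)\le f(u)+k/2 .
\end{equation}

The next lemma is the crude bound, and it holds regardless of the age of the phase. Rule 3 limits the number of passes by serving cups ahead of their requests. In a long phase this may happen often, and the danger is that these advances pile up on cups that receive no more water. The lemma shows that they do not. An advance is erased by the next request of its cup, and it reaches that cup only after all more recently active cups have taken one.

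\begin{lemma}\label{lem:crude}
For every fixed time $u$ in the phase, with probability at least $1-e^{-\sqrt k/100}$ there are at most $k$ open requests at time $u$.
\end{lemma}

\begin{proof}
Call cup $i$ \emph{ahead} if $s_i(u)=R_i(u)+1$. We first show that it is unlikely that any cup is ahead.

Fix a cup $i$ with $v_i(u)>0$. Let $\tau\le u$ be the time of its latest request, or $0$ if it has made none. For $\tau\le\sigma\le u$ define
\[
D(\sigma)=\bigl|\{j:R_j(\sigma)>R_j(\tau)\}\bigr|,\qquad U(\sigma)=\sum_j\min\bigl(1,\,v_j(\sigma)-v_j(\tau)\bigr).
\]
Suppose that $i$ is ahead. If $\tau\ge1$ then $s_i(\tau-1)\le R_i(\tau-1)+1\le R_i(u)$. So in either case $s_i$ reached the value $R_i(u)+1$ at some time $\sigma\in[\tau,u]$, necessarily by Rule 3. Every cup $j$ counted in $D(\sigma)$ had a more recent request than $i$, and was therefore not eligible. Thus $s_j(\sigma-1)=R_j(\sigma)+1$ for these cups, and \eqref{eq:rule3} gives
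\[
R(\sigma)+D(\sigma)<V(\sigma)-k/2 .
\]
Between times $\tau$ and $\sigma$, the increase of $v_j-R_j$ is at most $1$, and it is also at most the increase of $v_j$. Summing over $j$ we get $V(\sigma)-R(\sigma)\le V(\tau)-R(\tau)+U(\sigma)$, and hence
\begin{equation}\label{eq:witness}
k/2<\bigl(V(\tau)-R(\tau)\bigr)+\bigl(U(\sigma)-D(\sigma)\bigr).
\end{equation}

Now condition on $r_i$. This determines $\tau$ and leaves the other offsets independent. By Hoeffding's inequality, a sum of at most $k'$ independent variables, each confined to an interval of length one, deviates from its mean by $k/8$ in a given direction with probability at most
\[
\eta=\exp\bigl(-k^2/(32k')\bigr)\le e^{-\sqrt k/64}.
\]
Cup $i$ contributes at most $1$ to $V(\tau)-R(\tau)$. So except with probability $\eta$, the first term of \eqref{eq:witness} is at most $k/8+1$.

For the second term we need a bound that is uniform in $\sigma$. Let $U'$ and $D'$ be $U$ and $D$ with cup $i$ left out. For fixed $\sigma$, $D'(\sigma)$ is a sum of independent indicators and has mean $U'(\sigma)$. Both $U'$ and $D'$ are nondecreasing, and $U'\le k'$. For each integer $\ell\ge1$ that $U'$ reaches, let $\sigma_\ell$ be the first time at which $U'\ge\ell$. Except with probability $k'\eta$, we have $D'(\sigma_\ell)\ge\ell-k/8$ for all such $\ell$. Taking $\ell=\lfloor U'(\sigma)\rfloor$, we then get $U'(\sigma)-D'(\sigma)\le k/8+1$ for every $\sigma$, so the second term is at most $k/8+2$.

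Since $k/4+3\le k/2$, these two bounds contradict \eqref{eq:witness}. Taking a union bound over $i$, the probability that some cup is ahead is at most $k'(k'+1)\eta$.

If no cup is ahead, then by \eqref{eq:invariants} the number of open requests is
\[
R(u)-\sum_is_i(u)=R(u)-u+b(u)\le R(u)-V(u)+k/2 .
\]
This is at most $k$ except with probability $\eta$. The total failure probability is at most $(k'+1)^2\eta\le e^{-\sqrt k/100}$, because $k\ge c_0$.
\end{proof}

Lemma~\ref{lem:crude} still allows a single cup to own all $k$ open requests. To rule this out we apply it slightly earlier and wait, as in \cite{TW13}.

\begin{lemma}\label{lem:window}
For every fixed time $u$ in the phase, with probability at least $1-e^{-\sqrt k/100}$ we have $w_i(u)-s_i(u)\le B+4$ for all $i$.
\end{lemma}

\begin{proof}
Let $u_0=\max(u-k,0)$. Color the requests that are open at time $u_0$ black, and all later requests white. If $u_0=0$ there are no black requests. Otherwise, by Lemma~\ref{lem:crude}, there are at most $k$ of them with the stated probability. While a black request is open, Rule 1 closes one in every time unit, so none is left at time $u$. Therefore
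\[
s_i(u)\ge R_i(u_0)\ge w_i(u_0)-4\ge w_i(u)-B-4,
\]
where the last inequality holds because the stream is spread.
\end{proof}

\subsection{Spread Streams}

When a phase ends, some water remains in the cups. We hand a \emph{deterministic} part of it to another server, and we use the passes of later phases to carry out that server's decisions.

\begin{lemma}\label{lem:spread}
Let $k\ge c_0\log^4n$ be an integer, let $B>0$, and put $\beta=5B+200\log\log n$. There is a randomized server such that for every $(k,B)$-spread stream and every fixed time $u$,
\[
\Pr\bigl[\max_ix_i(u)>\beta\bigr]\le e^{-\sqrt k/200}.
\]
\end{lemma}

\begin{proof}
The server runs the phases of Section~\ref{sec:phase} one after another. It also keeps a first-in first-out queue of cup names, and it runs an \emph{outer} server recursively. When the current phase serves a cup, the server names that cup. When the phase passes, the server removes the head of the queue and names it, or names a blank if the queue is empty.

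Suppose a phase ends with final values $w_i$, $s_i$ and $b$. We split the leftover as $w_i-s_i=a_i+c_i$, where
\[
a_i=w_i-\max(\lfloor w_i\rfloor-1,0),\qquad c_i=\max(\lfloor w_i\rfloor-1,0)-s_i .
\]
By \eqref{eq:invariants}, $c_i$ is a nonnegative integer, and we append $c_i$ copies of $i$ to the queue. We then pour $a_1,\dots,a_n$ as the next block of the \emph{outer stream}. The cups that the outer server names during this block are appended to the queue as well. Every name is backed by its own unit of water in the named cup, so no fill becomes negative.

We have $\min(w_i,1)\le a_i<2$, so $\sum_ia_i\ge f/3\ge k'$. Thus the outer stream is $(k',4)$-spread. It is also a deterministic function of the original stream, so the recursion applies to it. If $k'>n$, then $f\le3n<3k'$, the first phase never ends, and no outer server is needed.

Next we bound the time that a name spends in the queue. The total leftover of a phase equals its number of passes, so by \eqref{eq:invariants},
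\[
k'\le\sum_i(a_i+c_i)=b\le 3k'+1+k/2\le4k'-1 .
\]
Write $b_r$ for the number of passes in phase $r$. The number of names appended at the ends of phases $q,\dots,r$ is at most $b_q+\dots+b_r+1$. Let $q\le r$ be the last phase in which the queue was empty at some moment before the closing append; phase $1$ is such a phase. Every pass of phases $q+1,\dots,r$ removed a name. So after phase $r$ the queue has length at most $b_q+1\le4k'$. Every complete phase has at least $k'$ passes. It follows that the queue only ever holds names appended at the ends of the four most recently completed phases.

Now fix $u$. Let $y$ be the length that the outer stream had before the blocks of those four phases were poured, with $y=0$ if at most four phases are complete. All cups named by the outer server up to time $y$ have left the queue. Writing $x^{\rm out}$ for the fills of the outer server, $x_i(u)$ is at most the sum of:
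\begin{itemize}
\item the water poured since time $\lfloor u\rfloor$, which is at most $1$;
\item the value of $w_i-s_i$ in the current phase at time $\lfloor u\rfloor$;
\item the values $c_i$ of the last four completed phases, each at most the final $w_i-s_i$ of its phase;
\item the values $a_i$ of those phases, which total at most $8$;
\item the outer fill $x_i^{\rm out}(y)$.
\end{itemize}
All the times in this list are determined by the stream and by $u$. Applying Lemma~\ref{lem:window} five times, we find that except with probability $5e^{-\sqrt k/100}$,
\[
\max_ix_i(u)\le5B+29+\max_ix_i^{\rm out}(y).
\]

At all deeper levels $B=4$, so each of them adds at most $49$. The quantity $\log k$ grows by a factor of at least $3/2$ per level, so the number of levels is $J\le1+\log_{3/2}\log n\le4\log\log n$. Altogether, the fills are at most $5B+49J\le\beta$, except with probability $5Je^{-\sqrt k/100}\le e^{-\sqrt k/200}$.
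\end{proof}

We will also need a bound that never fails. This comes at no cost.

\begin{lemma}\label{lem:always}
The server in Lemma~\ref{lem:spread} can be chosen so that, in addition, $x_i(u)\le\beta+2+\gamma\log n$ with certainty, for all $i$ and $u$.
\end{lemma}

\begin{proof}
Simulate the server of Lemma~\ref{lem:spread}, and denote its counts and fills by $S^\circ$ and $x^\circ$. Regard the blank as one more symbol, with its own count. At integer time $u$, if some cup has fill at least $\beta+2$, name the fullest cup. Otherwise name any symbol $j$ with $S_j(u-1)<S_j^\circ(u)$. Such a symbol exists because the two sides sum to $u-1$ and $u$ respectively. Neither choice makes a fill negative.

The excesses $\max(x_i-\beta-2,0)$ evolve as a one-processor cup game played by the greedy emptier. By Theorem~\ref{thm:greedy} they never exceed $\gamma\log n$.

Suppose that $\max_ix_i^\circ(u)\le\beta$. If $S_i(u)>S_i^\circ(u)$ for some cup $i$, then $i$ was last named as the fullest cup. In that case $x_i^\circ(u)>x_i(u)\ge\beta+1$, a contradiction. The count of blanks never exceeds its simulated value either. Both sets of counts sum to $\lfloor u\rfloor$, so $S(u)=S^\circ(u)$. Hence the probability bound is preserved.
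\end{proof}

\subsection{Arbitrary Fillers}

We return to the $p$-processor game. Cups that receive a lot of water in a short time will be served deterministically, and the remaining water will form a spread stream. Some care is needed because a cup can be picked only once per step. A cup that receives a full unit in every step can never work off old water, so we must not keep charging it. Fix an integer $\kappa\ge c_0\,p\log^4n$, and set
\[
m=\kappa+3p,\qquad h=\lceil\gamma\log m\rceil+1,\qquad F=20h .
\]
Note that $mh\le\kappa F/10$.

\paragraph{Epochs and slots.}
The steps are grouped into \emph{epochs}. In each epoch fewer than $2p$ cups are \emph{exempt}, and in the first epoch none is. The first $F$ units that a non-exempt cup receives in an epoch are its \emph{toll}, and they go to the \emph{main stream}. All other water is \emph{local}. Let $y_i$ be the amount of local water currently in cup $i$. The epoch ends with the first step in which its total toll reaches $\kappa F$.

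There are $m$ \emph{slots}. An exempt cup keeps its slot from the previous epoch. Any other cup takes a free slot when it first receives local water in the epoch. At most $(\kappa F+p)/F\le\kappa+p$ cups complete their toll in one epoch, so there are enough slots.

We simulate a single $p$-processor game on the slots, with the greedy emptier, and we never reset it. Whenever a cup receives local water, its slot receives the same amount. If the greedy emptier picks a slot whose cup has $y_i\ge1$, we remove one local unit from that cup and call it \emph{busy} in this step. The processors that are not used by busy cups are \emph{spare}. By induction, $y_i$ exceeds the fill of the slot of $i$ by at most one. Theorem~\ref{thm:greedy} therefore gives $y_i\le h$ at all times.

Suppose an epoch ends, and its steps had $Z$ spare processors in total. A cup is exempt in the next epoch if the steps in which it was busy account for more than $Z/2$ of these. At most $p$ cups are busy in a step, so fewer than $2p$ cups qualify, and each of them has a slot. Every other cup gives up its slot, if it has one, and \emph{dumps} its local water into the main stream.

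Everything so far is a deterministic function of the filler's moves. A complete epoch contributes at least $\kappa F$ to the main stream, and any epoch contributes at most $F+h\le2F$ per cup. So the main stream is $(\kappa F,4F)$-spread.

Poured water either joins the main stream, is removed from a busy cup, or remains local. The local water totals at most $mh$. Hence over any run of consecutive steps, with or without a dump at either end,
\begin{equation}\label{eq:spare}
\text{water added to the main stream}\ \le\ \text{number of spare processors}+mh .
\end{equation}
In particular, every complete epoch has $Z\ge0.9\,\kappa F$.

\paragraph{Tickets.}
We run the server of Lemma~\ref{lem:always} on the main stream, with $\beta=20F+200\log\log n$, and denote its fills by $x_i$. Each time it names a cup, that cup gets a \emph{ticket}. In each step, after the tolls of that step have been processed, the spare processors go to the non-busy cups that hold the most tickets, one processor per cup. Each of these cups gives up one ticket and one unit of water. If too few non-busy cups hold tickets, the remaining processors idle.

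This completes the description of the emptier. If cup $i$ holds $q_i$ tickets, then it contains exactly $y_i+z_i$ units of water, where $z_i=x_i+q_i$. The quantity $z_i$ increases only through tolls and dumps. We bound it by a second window argument, in which the window is an epoch that cup $i$ did not spend mostly busy.

\begin{lemma}\label{lem:tickets}
Fix a step $t$ and a cup $i$. Among the epochs completed by the end of step $t$, let $r$ be the last one at whose end $i$ was not granted exemption. Let $\varphi$ be the value of $\max_jx_j$ at the start of epoch $r$. Then $z_i\le2\varphi+4F$ at the end of step $t$. If there is no such epoch, then $z_i\le F$.
\end{lemma}

\begin{proof}
If there is no such epoch, then the only water that $i$ has sent to the main stream is its toll in the first epoch. For the main claim we use induction on $t$. By Lemma~\ref{lem:always} and the induction hypothesis, at the end of every step before epoch $r$ all cups satisfy
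\[
q_j\le z_j\le M:=2(\beta+2+\gamma\log n)+4F\le44F+(404+2\gamma)\log n .
\]
The same holds just before the dump of such a step, since a dump only increases $z_j$.

Color the tickets present at the start of epoch $r$ black. We first bound their number. Consider the last earlier step in which a spare processor idled, or the start of the game if there is none. Right after the processors acted in that step, only the cups that they picked could hold tickets, so there were at most $pM$ tickets. From then on, every spare processor consumed a ticket. The number of new tickets is at most the water added to the main stream plus one. By \eqref{eq:spare}, there are at most $pM+mh+1$ black tickets.

Color white the tickets issued during epoch $r$ before its closing dump. A cup starts the epoch with $x_j\le\varphi$ and pays a toll of at most $F$, so it gets at most $\varphi+F$ white tickets. We let each cup spend its black tickets first. Then a cup that is served while holding more than $\varphi+F$ tickets spends a black one.

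Suppose that $q_i>\varphi+F$ in every step of epoch $r$, at the moment when the spare processors are assigned. Since $i$ was not granted exemption, the steps in which it is not busy have at least $Z/2$ spare processors in total. In at most $M$ of these steps $i$ itself is served, because each such service uses one of its black tickets. Those steps have at most $pM$ spare processors. In the other steps, every spare processor serves a cup with at least as many tickets as $i$, and so it consumes a black ticket. Hence
\[
0.45\,\kappa F\le Z/2\le2pM+mh+1\le2pM+0.1\,\kappa F+1 .
\]
This is impossible, since $M=O(F\log n)$ with an absolute implied constant and $\kappa\ge c_0\,p\log^4n$.

So $q_i\le\varphi+F$ at some moment of epoch $r$. At that moment, $x_i$ is at most $\varphi$ plus the part of the toll that $i$ has already paid in this epoch. Afterwards $z_i$ can grow by the rest of that toll, by a dump of at most $h$, and by the toll of epoch $r+1$. By the choice of $r$, cup $i$ pays and dumps nothing else up to step $t$. Thus $z_i\le2\varphi+3F+h\le2\varphi+4F$.
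\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every integer $\kappa\ge c_0\,p\log^4n$, the emptier above has the following property. For every oblivious filler and every step $t$,
\[
\Pr[G^t>C\log\kappa]\le e^{-\sqrt\kappa/100},
\]
and $G^t\le C(\log\kappa+\log n)$ with certainty.
\end{theorem}

\begin{proof}
Fix $t$. For each cup $i$, the epoch $r$ in Lemma~\ref{lem:tickets} is determined by the filler's moves, and so is the length of the main stream at its start. By Lemmas~\ref{lem:spread} and~\ref{lem:always}, the corresponding $\varphi$ exceeds $\beta$ with probability at most $e^{-\sqrt{\kappa F}/200}\le e^{-\sqrt\kappa/50}$. Take a union bound over the cups. Except with probability $ne^{-\sqrt\kappa/50}\le e^{-\sqrt\kappa/100}$, every cup holds at most $h+2\beta+4F$ units. This is $O(\log\kappa)$, because $\log\log n\le\log\kappa$. In every outcome, each cup holds at most $h+M=O(\log\kappa+\log n)$ units.
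\end{proof}

Choosing $\kappa=\lceil c_0\,p\log^4n\rceil$ gives the result announced in the first section.

\begin{corollary}\label{cor:main}
There are an absolute constant $C$ and an emptier such that for every oblivious filler and every $t$,
\[
\Pr[G^t>C(\log p+\log\log n)]\le n^{-\log n},
\]
and $G^t\le C\log n$ with certainty. In particular, $\Ex[G^t]=O(\log p+\log\log n)$ uniformly in $t$.
\end{corollary}

\section{Extensions}

\subsection{Whole Intervals}

Fix a constant $a\ge2$ and take $\kappa=\lceil c_0\,p\log^{2a}n\rceil$ in Theorem~\ref{thm:main}. For $c_0$ large enough, the failure probability per step is at most $e^{-2\log^an}$. A union bound shows that, except with probability $e^{-\log^an}$, the backlog is $O(\log p+a\log\log n)$ throughout any prescribed interval of $e^{\log^an}$ steps. For the interval that starts at the first step, this is the guarantee of \cite{Kus20}. Here the interval may start anywhere.

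\subsection{A Matching Lower Bound}

We now show that neither term in Corollary~\ref{cor:main} can be dropped. The filling strategies below are essentially those of \cite{BFK19,Kus20}, and the idea of guessing until the guesses come true is also used in \cite{Kus21}. The observation we need is that when the filler confines itself to $2p$ cups, the damage is permanent, whatever the emptier does.

\begin{theorem}\label{thm:lower}
Let $n\ge2p$ be sufficiently large, and fix any randomized emptier.
\begin{enumerate}
\item[(a)] There is an oblivious filler for which, with probability one, $G^t\ge\frac1{16}\log p$ for all sufficiently large $t$.
\item[(b)] If $p\le\sqrt{\log n}$, there are an oblivious filler and a step $t$ with $\Pr[G^t\ge\frac14\log\log n]\ge1/n$.
\end{enumerate}
Consequently, for some oblivious filler and some $t$, $\Pr[G^t\ge\frac1{48}(\log p+\log\log n)]\ge1/n$.
\end{theorem}

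\begin{proof}
(a) Assume $p\ge2$, and use only the first $2p$ cups. A \emph{move} selects $p-1$ \emph{anchor} cups and a nonempty set of other \emph{live} cups. It pours one unit into each anchor and divides one more unit evenly among the live cups. There are finitely many moves. No move decreases the fill of an anchor or the total amount of water, even after the emptier has responded. Let
\[
H=\sum_{j=2}^{p+1}\frac1j\ \ge\ \max\Bigl(\frac56,\ \frac12\log p\Bigr).
\]

We first describe an adaptive filler that, from any state, brings the anchors' total to $(p-1)H/2$. It plays in rounds, and at the start of each round all $p+1$ non-anchors are live. If in some step the emptier fails to pick an anchor, the anchors' total has increased by at least $1$, and the round ends. Otherwise the emptier has picked at most one live cup, and the filler drops that cup, or an arbitrary one, from the live set. After $p$ such steps the one remaining live cup holds at least $H$. If the target has not been reached, some anchor holds less than $H/2$, and the filler lets these two cups exchange roles. So each round adds at least $5/12$ to the anchors' total, and the target is reached within some number $N=N(p)$ of steps.

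Now let the filler play independent, uniformly random moves. Given any history, its next $N$ moves agree with the adaptive strategy with a probability that is bounded below by a positive function of $p$. So with probability one the total amount of water eventually reaches $(p-1)H/2\ge pH/4$, and it stays there. From then on, one of the $2p$ cups always holds at least $H/8\ge\frac1{16}\log p$. By Fubini's theorem, some fixed sequence of moves has the same effect.

(b) Let $\ell=\lfloor\log n/(p\log\log n)\rfloor$, and start with $p\ell$ live cups. For $j=\ell,\ell-1,\dots,2$, pour $1/j$ into each of the $pj$ live cups, and after the step drop $p$ of them at random. With probability at least $(p\ell)^{-p}$, the dropped cups include all live cups that the emptier has just picked. This happens in every step with probability at least $(p\ell)^{-p\ell}\ge1/n$. In that event the surviving cups hold at least $\log\frac{\ell+1}2\ge\frac14\log\log n$. By averaging, the filler's choices can be fixed in advance.

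The last statement follows from (a) if $p\ge\sqrt{\log n}$, and from (b) otherwise.
\end{proof}

\section{Discussion}

The optimal unending backlog is thus $\Theta(\log p+\log\log n)$ for all $n\ge2p$. There is no conflict with the impossibility result of \cite{Kus21}, because our emptier is not stateless: it remembers which cups were active recently, and at which scale. We have made no attempt to optimize the constants, and it would be interesting to find a rule as simple as smoothed greedy with the same guarantee.

\medskip

Two questions are not answered here. First, the filler in Theorem~\ref{thm:lower}(a) needs a very long time, so it does not tell us whether the term $\log p$ is necessary in games of polynomial length. Second, \cite{Kus21} also studies the \emph{tail size}, the number of cups that hold at least two units. Our emptier deliberately leaves a deposit of several units in the cups, and so it gives no useful bound on this quantity.

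\end{document}
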